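# Chaotic synchronization on prescribed intervals of noise intensity in coupled limit cycle oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Okumura and Ichiki observed numerically that independent noise can drive a solvable ensemble of three-variable limit cycle oscillators into synchronized chaos. It is proved here that this occurs in their class of models and that its dependence on the noise can be prescribed. Given finitely many disjoint intervals of noise intensity, two coupling functions can be chosen so that the averaged motion has a fixed point, a limit cycle or a Lorenz attractor on each interval, in any order. The noiseless ensemble tends to a limit cycle from almost every state. On the periodic and chaotic intervals, the correlation between oscillators can be made arbitrarily close to one. With more variables per oscillator, arbitrary dissipative flows can be assigned to the intervals.

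---

Two chaotic systems can move in step although each is sensitive to its initial state [1,2], and a common random input can bring this about without coupling [3]. Independent noise in a large coupled population acts differently. Its fluctuations average out, but it changes the deterministic law of the mean field.

Scheutzow proved that such noise can create periodic motion [4], and related bifurcations occur in neural networks [5]. Transitions between regular and chaotic mean fields were found numerically in solvable oscillator ensembles [6,7] and in globally coupled maps [8]. Hyperbolic collective chaos was reported for noisy oscillators with blinking coupling [9]. For a single random map, several transitions between order and chaos have been established by a computer-assisted proof [10].

Okumura and Ichiki [11] asked whether noise-induced chaotic synchronization (NICS) exists in coupled limit cycle oscillators. They reduced a mean-field model exactly to three ordinary differential equations and computed Lyapunov exponents for one parameter set, chosen close to chaos. With growing noise they found a cycle, chaos and a fixed point. This leaves open whether the chaos can be proved, whether it can fill intervals of noise intensity, and which sequences of transitions are possible. This letter answers these questions for their class of models. I know of no earlier result that prescribes the location and order of noise-induced transitions of a mean field.

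The approach rests on the fact that noise smooths each coupling function by the heat flow, with the noise intensity as time. Solutions of the heat equation can be prescribed approximately on disjoint time intervals, a Runge property known from Refs. [12,13]. The price is that the coupling functions may be very large away from the region of control. We therefore arrange the couplings so that every orbit is driven into that region, and then construct three types of motion inside it.

The model of Ref. [11] consists of $N$ oscillators $\mathbf u_i=(x_i,y_i,z_i)$ obeying

$$\dot u_i^{(\mu)}=-a^{(\mu)}u_i^{(\mu)}+\frac{J^{(\mu)}}{N}\sum_{j=1}^N F^{(\mu)}(\mathbf w^{(\mu)}\!\cdot\mathbf u_j)+\eta_i^{(\mu)}(t),\tag{1}$$

where $\mu=x,y,z$ and $a^{(\mu)}>0$. The noises are centered and Gaussian, with $\langle\eta_i^{(\mu)}(t)\eta_j^{(\nu)}(t')\rangle=2D\delta_{ij}\delta_{\mu\nu}\delta(t-t')$. In Ref. [11], $F^{(x)}$ and $F^{(y)}$ are the identity and $F^{(z)}$ is

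$$S(p)=p\,e^{-p^2/2}.$$

We keep $F^{(z)}=S$ and take the other two functions to be *admissible*, meaning a real polynomial times $e^{-\gamma p^2}$ with $\gamma>0$. Admissible functions have bounded derivatives of all orders and elementary Gaussian averages, so the model remains solvable.

Let $A=\mathrm{diag}(a^{(\mu)})$ and $G^{(\mu)}(\mathbf u)=J^{(\mu)}F^{(\mu)}(\mathbf w^{(\mu)}\!\cdot\mathbf u)$. Every solution of Eq. (1) can be written as $\mathbf u_j=\mathbf m+\boldsymbol\zeta_j$, where $\dot{\boldsymbol\zeta}_j=-A\boldsymbol\zeta_j+\boldsymbol\eta_j$ and

$$\dot{\mathbf m}=-A\mathbf m+\frac1N\sum_{j=1}^N\mathbf G(\mathbf m+\boldsymbol\zeta_j(t)).\tag{2}$$

The $\boldsymbol\zeta_j$ relax exponentially to independent stationary Gaussian processes with variances $D/a^{(\mu)}$. In that regime the limit $N\to\infty$ gives the order parameter equation of Ref. [11],

$$\dot m^{(\mu)}=-a^{(\mu)}m^{(\mu)}+J^{(\mu)}(\mathcal G_{s_\mu}F^{(\mu)})(\mathbf w^{(\mu)}\!\cdot\mathbf m),\qquad s_\mu=D\sum_\nu\frac{(w^{(\mu)}_\nu)^2}{a^{(\nu)}}.\tag{3}$$

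Here $\mathcal G_sF(p)=\langle F(p+\sqrt s\,\xi)\rangle$, with $\xi$ standard normal. The Gaussian density centered at $\mathbf m(t)$ solves the nonlinear Fokker–Planck equation exactly.

We distinguish three types of Eq. (3).

- It is *stationary* if its chain recurrent set is one hyperbolic attracting fixed point. All orbits then tend to this point.
- It is *periodic* if its chain recurrent set consists of one hyperbolic attracting cycle and one hyperbolic saddle with a one-dimensional stable manifold. All orbits off that curve then tend to the cycle.
- It is *chaotic* if it has a Lorenz attractor. By this we mean a transitive singular hyperbolic attractor with an ergodic measure that governs the time averages of almost every nearby orbit and has positive entropy and a positive Lyapunov exponent.

Singular hyperbolicity means that the tangent space over the attractor splits continuously and invariantly into a contracted line and a plane $E^{cu}$ that dominates it, with area in $E^{cu}$ growing exponentially.

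Synchronization is measured by the correlation coefficient of two different oscillators, averaged over noise and time. In the limit $N\to\infty$ it equals

$$C^{(\mu)}=\frac{\operatorname{Var}m^{(\mu)}}{\operatorname{Var}m^{(\mu)}+D/a^{(\mu)}},\tag{4}$$

where the variance is taken with respect to the measure on the cycle or the Lorenz attractor.

*Theorem 1.* Let $I_0,\dots,I_n\subset[0,\infty)$ be disjoint compact intervals, called windows, with $0\in I_0$. Label $I_0$ periodic, and give each other window any of the three labels. Let $\delta>0$. Then there are $\epsilon,\Lambda>0$ and admissible $F^{(x)},F^{(y)}$ such that the model with $F^{(z)}=S$ and

$$\begin{gathered}a^{(x)}=a^{(y)}=a=\tfrac83,\qquad a^{(z)}=a'=\tfrac{25}3,\qquad J^{(\mu)}=\Lambda,\\ \Lambda\mathbf w^{(x)}=(0,0,1),\qquad\Lambda\mathbf w^{(y)}=(\epsilon,0,1),\qquad\Lambda\mathbf w^{(z)}=(1,1,0)\end{gathered}\tag{5}$$

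has the following properties.

1. For every $D\in I_k$, Eq. (3) has the type assigned to $I_k$.
2. In the periodic and chaotic windows, $C^{(\mu)}\ge1-\delta$ for all $\mu$.
3. For $D=0$ and every $N$, almost every solution of Eq. (1) tends to complete synchronization on one limit cycle.
4. For all sufficiently large $D$, Eq. (3) is stationary.

We begin the proof with the approximation property. The series below is the one used in motion planning for the heat equation [14].

*Lemma.* Let $K_0,\dots,K_n\subset[0,\infty)$ be disjoint compact intervals, let $P_0,\dots,P_n$ be real polynomials, and let $R,\tau>0$. There is an admissible $F$ such that

$$\|\mathcal G_sF-\mathcal G_sP_k\|_{C^2[-R,R]}<\tau\qquad\text{for all }k\text{ and all }s\in K_k.$$

To see this, note that the polynomial solutions of $\partial_s\Phi=\frac12\partial_p^2\Phi$ are exactly the finite sums

$$\Phi(s,p)=\sum_{j\ge0}2^j\left[\phi^{(j)}(s)\frac{p^{2j}}{(2j)!}+\psi^{(j)}(s)\frac{p^{2j+1}}{(2j+1)!}\right],\tag{6}$$

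with arbitrary polynomials $\phi,\psi$. Each satisfies $\Phi(s,\cdot)=\mathcal G_s\Pi$ with $\Pi=\Phi(0,\cdot)$. Let $\phi_k,\psi_k$ be the pair belonging to $\mathcal G_sP_k$.

For small $\varrho>0$, the closed $\varrho$-neighborhoods of the $K_k$ in $\mathbb C$ are disjoint, and their union has a connected complement. For any $\tau'>0$, Runge's theorem gives polynomials $\phi,\psi$ within $\tau'$ of $\phi_k,\psi_k$ on the $k$th neighborhood, for all $k$. Taking real parts of the coefficients preserves these bounds.

By Cauchy's estimate, the $j$th derivatives differ by at most $\tau'j!\varrho^{-j}$ on $K_k$. Since $j!/(2j)!\le1/j!$, Eq. (6) gives

$$|\mathcal G_s\Pi(p)-\mathcal G_sP_k(p)|\le\tau'(R+2)\,e^{2(R+1)^2/\varrho}$$

for $s\in K_k$ and complex $|p|\le R+1$. Cauchy's estimate in $p$ turns this into a $C^2[-R,R]$ bound, which is below $\tau/2$ for small $\tau'$.

Finally, put $F=\Pi e^{-\gamma p^2}$. As $\gamma\to0$, dominated convergence gives $\mathcal G_sF\to\mathcal G_s\Pi$ in $C^2[-R,R]$, uniformly for bounded $s$. This proves the lemma.

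Next consider the system

$$\dot x=-ax+P(z),\qquad\dot y=-ay+Q(z+\epsilon x),\qquad\dot z=-a'z+S(x+y).\tag{7}$$

With the constants (5), Eq. (3) for $\mathbf m/\Lambda$ has this form. The functions $P,Q,S$ are then replaced by the Gaussian averages of $F^{(x)},F^{(y)},S$ at the variances

$$s_x=\frac{D}{a'\Lambda^2},\qquad s_y=\Big(\frac1{a'}+\frac{\epsilon^2}{a}\Big)\frac D{\Lambda^2},\qquad s_z=\frac{2D}{a\Lambda^2}.\tag{8}$$

Equation (7) confines its variables one after another. Suppose that $|P|\le M_1$ on $[-1,1]$ and $|Q|\le M_2$ on $[-R,R]$, where $M_1,M_2>0$ and $R=1+\epsilon M_1$. Since $|S|<1$ and $a,a'>1$, every orbit enters $|z|<1$, then $|x|<M_1$, and then $|y|<M_2$. The vector field points strictly inward on the boundary of the resulting box $\mathcal B$. The same holds when $S$ is replaced by a Gaussian average. Thus the values of $P$ and $Q$ outside $[-R,R]$ do not affect the long-time dynamics.

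We now give a polynomial pair $(P,Q)$ of each type. For the stationary type take $P=Q=0$. Then $x$ and $y$ decay, and so does $z$. The origin is hyperbolic and globally attracting.

For the chaotic type we use the Lorenz equations

$$\dot X=10(Y-X),\qquad\dot Y=rX-Y-XZ,\qquad\dot Z=XY-\tfrac83Z.$$

The following result is due to Tucker [15] and subsequent work [16–18]. At $r=28$ there is a bounded trapping region $U$ such that every vector field $C^2$-close to this one on $\overline U$ has a Lorenz attractor in $U$, in the sense defined above. Its measure is the unique physical measure in $U$ and depends weakly continuously on the vector field.

The polynomial change of coordinates $V=10Y-\frac53X$, $H=\frac{15}{13}(Z-X^2/20)$ is a variant of a classical one (see Ref. [19]). It transforms the Lorenz equations into

$$\dot X=-a'X+V,\qquad\dot V=-aV+\rho X-\tfrac12X^3-\tfrac{26}3XH,\qquad\dot H=-aH+X^2,\tag{9}$$

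where $\rho=10(r-1)+200/9$.

Equation (7) contains no product of two variables, but a product can be obtained from a difference of squares. Put $\beta=\sqrt{13\epsilon/3}$ and

$$P(p)=\frac{p^2}{\epsilon},\qquad Q(p)=\rho p-\frac{p^2}{\epsilon}-\frac{p^3}{2\beta^2}.\tag{10}$$

Substitute $z=\beta X$, $x+y=\beta V$ and $x=\frac{13}3H$, so that $z+\epsilon x=\beta(X+\beta H)$. Equation (7) becomes exactly

$$\begin{aligned}\dot X&=-a'X+Ve^{-\beta^2V^2/2},\\ \dot V&=-aV+\rho(X+\beta H)-\tfrac12(X+\beta H)^3-\tfrac{26}3XH-\tfrac{13}3\beta H^2,\\ \dot H&=-aH+X^2.\end{aligned}$$

This differs from Eq. (9) by $O(\beta)$ in $C^2$ on bounded sets. Fix $r=28$, and fix $\epsilon$ so small that the cited result applies and $|z|<1$ on $\overline U$. Then the pair (10) is chaotic.

For the periodic type take $P(p)=-Q(p)=\sqrt{g/\epsilon}\,p$ with $g>0$. The variable $v=x+y$ obeys $(\partial_t+a)v=-\sqrt{g\epsilon}\,x$ and $(\partial_t+a)^2v=-gz$. Hence Eq. (7) is linearly equivalent to

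$$\dddot v+c_2\ddot v+c_1\dot v+c_0v+gS(v)=0,\tag{11}$$

where $\lambda^3+c_2\lambda^2+c_1\lambda+c_0=(\lambda+a')(\lambda+a)^2$.

At $g_0=c_1c_2-c_0=2a(a+a')^2$, the eigenvalues at the origin are $-c_2$ and $\pm i\omega$, with $\omega^2=c_1$. Since $S(v)=v-v^3/2+O(v^5)$, the normal form for $v\simeq\alpha+\bar\alpha$ is, to leading order,

$$\dot\alpha=i\omega\alpha+\frac{g-g_0-\frac32g_0|\alpha|^2}{2c_1-2ic_2\omega}\,\alpha .$$

The factor $1/(2c_1-2ic_2\omega)$ has positive real part. So there is a nondegenerate supercritical Hopf bifurcation at $g_0$, and the origin is asymptotically stable at $g=g_0$ [20].

To make this global, set $g=g_0$ and $\Gamma(v)=c_0v+g_0S(v)$, and use Barbashin's Lyapunov function [21],

$$W=c_2\int_0^v\Gamma(v')\,dv'+\Gamma(v)\dot v+\tfrac12c_1\dot v^2+\tfrac12(c_2\dot v+\ddot v)^2 .$$

Differentiation along Eq. (11) gives

$$\dot W=-[c_1c_2-\Gamma'(v)]\dot v^2=-g_0[1-S'(v)]\dot v^2 .$$

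We have $S'(v)<1$ for $v\ne0$, so an orbit on which $\dot W$ vanishes has $v\dot v=0$. Then $v$ is constant and $\Gamma(v)=0$, which forces $v=0$. All orbits are bounded, so LaSalle's principle shows that they tend to the origin. The origin is therefore the global attractor at $g_0$.

The box $\mathcal B$ can be chosen uniformly for $g$ near $g_0$, so the global attractor is upper semicontinuous in $g$. For $g$ slightly above $g_0$ it lies in the neighborhood described by the Hopf theorem. It is then the disk in the center manifold bounded by the hyperbolic stable cycle, and the chain recurrent set consists of this cycle and the origin. Fix such a $g$. The pair is periodic.

We also need each of $x,y,z$ to have positive variance on the cycle and on the Lorenz attractor. Otherwise some recurrent orbit, not a fixed point, would have a constant coordinate. Recall that $P$ and $Q$ are nonconstant polynomials in both cases. If $z$ is constant, then $x$ obeys a scalar autonomous equation. If $y$ is constant, then so is $z+\epsilon x$, and again $x$ obeys such an equation. Recurrent solutions of scalar equations are constant, so $x$ is constant in every case. Then $P(z)$ and $z$ are constant, and $y$ obeys a scalar equation as well. The orbit is a fixed point, a contradiction.

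The pieces can now be assembled. Choose $M_1$, and then $M_2$, so large that $\overline U\subset\mathcal B$ and the bounds defining $\mathcal B$ hold for all three pairs with a margin of one.

Each type survives small $C^2$ perturbations on $\mathcal B$. For the chaotic pair this is the cited result. For the other two, the chain recurrent set is upper semicontinuous under perturbation [22]. Moreover, each hyperbolic fixed point or cycle continues as the only invariant set in a fixed neighborhood. The measures on the cycle and on the Lorenz attractor vary continuously. Hence there are $0<\tau<1/2$ and $v_*>0$ with the following property. If $P$ and $Q$ are changed by less than $2\tau$ in $C^2[-R,R]$, and $S$ by less than $2\tau$ in $C^2(\mathbb R)$, then the type on $\mathcal B$ is unchanged. In the periodic and chaotic cases, all three variances remain at least $v_*$.

Let $(P_k,Q_k)$ be the pair matching the label of $I_k$, and let $D_{\max}$ be the largest point of the windows. By Eq. (8), we can choose $\Lambda$ so large that $\mathcal G_{s_x}P_k$, $\mathcal G_{s_y}Q_k$ and $\mathcal G_{s_z}S$ are within $\tau$ of $P_k$, $Q_k$ and $S$ for all $D\le D_{\max}$. We also require $D_{\max}/(a\Lambda^2)\le\delta v_*$.

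The maps $D\mapsto s_x$ and $D\mapsto s_y$ send the windows to disjoint compact intervals. Apply the lemma once to the $P_k$ and once to the $Q_k$, obtaining $F^{(x)}$ and $F^{(y)}$. For $D\in I_k$, the functions in the rescaled Eq. (3) are within $2\tau$ of $P_k,Q_k,S$. All its orbits enter $\mathcal B$, where it has the assigned type. This proves property 1, and Eq. (4) gives property 2.

For $D=0$, the $\boldsymbol\zeta_j$ tend to zero and $\mathbf m$ is bounded. Equation (2) is then asymptotically autonomous, with limit Eq. (3). The limit set of a bounded solution of such an equation is connected, invariant and chain recurrent for the limit flow [23]. It is therefore the cycle or the saddle. The synchronized saddle is hyperbolic in $\mathbb R^{3N}$ and has two unstable directions, so its stable manifold has measure zero. This proves property 3.

Finally, Gaussian integration by parts gives $|(\mathcal G_sF)'|\le\|F\|_\infty/\sqrt s$. The Jacobian of Eq. (3) is thus $-A+O(D^{-1/2})$, uniformly in $\mathbf m$. For large $D$ the flow is a contraction. This proves property 4 and completes the proof of Theorem 1.

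The theorem allows any finite number of passages into and out of chaos. It also allows a single chaotic window $[D_1,D_2]$ with $D_1$ arbitrarily small and $D_2$ arbitrarily large. More generally, every measurable subset of $[0,D_2]$ agrees with a finite union of intervals up to a set of arbitrarily small measure. The gaps between windows can be arbitrarily short. Hence, up to arbitrarily small measure, *any measurable subset of $[0,D_2]$ is the set of chaotic noise intensities in that range for some model.*

The restrictions at the two ends cannot be removed for admissible couplings. A hyperbolic cycle at $D=0$ persists for small $D$, and the contraction at large $D$ holds for all bounded couplings. Three variables are also the minimum, by the Poincaré–Bendixson theorem.

The particular sequence seen in Ref. [11] can be obtained with explicit couplings. Take $\Lambda=1$, use the polynomials (10) with $r=r_0$ as $F^{(x)}$ and $F^{(y)}$, and put $D=a'\beta^2\nu$. We have $\mathcal G_sp^2=p^2+s$ and $\mathcal G_sp^3=p^3+3sp$. Up to $O(\beta)$, averaging therefore adds $\nu$ to $\dot H$ and $-\frac32\nu X$ to $\dot V$. Shifting $H$ by $3\nu/8$ restores Eq. (9), with

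$$r=r_0-\tfrac{19}{40}\,\nu .$$

Here the noise lowers the Rayleigh number. For large $r_0$, the Lorenz equations have an exponentially stable periodic orbit [24]. So for small $\epsilon$ the order parameter has a stable cycle at $\nu=0$, a Lorenz attractor when $r$ is near $28$, and a stable fixed point when $r$ is near $1/2$. These three statements are local in phase space.

The instability in Theorem 1 is also present in the finite stochastic system, for exponentially long times.

*Proposition.* Let $D$ lie in a chaotic window, and let the $\boldsymbol\zeta_j$ be independent and stationary. There are $c,T>0$ and a neighborhood $U'$ of the attractor with the following property for all large $N$. With probability at least $1-e^{-cN}$, every solution of Eq. (2) starting in $U'$ satisfies

$$\mathbf m(kT)\in U',\qquad\left\|\frac{\partial\mathbf m(kT)}{\partial\mathbf m(0)}\right\|\ge2^k\qquad(0\le k\le e^{cN}).$$

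Changing $\mathbf m(0)$ shifts all oscillators equally. The same lower bound therefore holds for the derivative of the $3N$-dimensional flow at fixed noise.

For the proof, let $\varphi$ be the time-$T$ map of Eq. (3). By singular hyperbolicity we can choose $T$, then a narrow cone field around $E^{cu}$, and then a small $U'$, so that three conditions hold on $\overline{U'}$ (compare Ref. [25]). First, $\varphi(\overline{U'})\subset U'$. Second, the derivative of $\varphi$ maps each cone strictly into the cone at the image point. Third, it multiplies the area of every plane in the cone by more than $4$. These conditions are open in $C^1$. A composition of $k$ maps close to $\varphi$ thus expands some area by at least $4^k$, and some length by at least $2^k$.

Let $K$ be a ball containing a neighborhood of all orbits from $\overline{U'}$, and put

$$E_k=\int_{kT}^{(k+1)T}\Big\|\frac1N\sum_j\mathbf G(\cdot+\boldsymbol\zeta_j(t))-\langle\mathbf G(\cdot+\boldsymbol\zeta_1(t))\rangle\Big\|_{C^1(K)}dt .$$

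By Gronwall's inequality, there is $e_*>0$ such that the $k$th time-$T$ map of Eq. (2) satisfies the three conditions whenever $E_k\le e_*$.

Since $\mathbf G$ has bounded derivatives, the law of large numbers on a finite net in $K$ gives $\langle E_k\rangle\to0$ as $N\to\infty$. This holds uniformly in $k$ by stationarity. Changing one path $\boldsymbol\zeta_j$ changes $E_k$ by $O(1/N)$. The bounded differences inequality [26] then gives $\Pr(E_k>e_*)\le e^{-2cN}$ for some $c>0$ and all large $N$. A union bound over $k$ proves the proposition.

With more variables per oscillator, the three labels can be replaced by arbitrary flows, and the control is global in every window. Realizing one given vector field in a network with fast units is a known technique [27,28]. The point here is that a single network realizes different fields at prescribed noise intensities.

*Theorem 2.* Let $I_0,\dots,I_n\subset[0,\infty)$ be disjoint compact intervals, and let $\delta>0$. Let $\mathbf f_0,\dots,\mathbf f_n$ be smooth vector fields on $\mathbb R^d$ that equal $-\mathbf v$ outside a common compact set. There is a model (1), with finitely many variables per oscillator and admissible couplings, that has the following property. For $D\in I_k$, every orbit of Eq. (3) approaches a positively invariant graph over a cube containing that compact set. In rescaled coordinates, the vector field on this graph is $\delta$-close to $\mathbf f_k$ in $C^1$.

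To prove this, choose $L$ so that the cube $[-L,L]^d$ contains the compact set and $|v_l+f_{k,l}(\mathbf v)|\le L/2$ for all $k,l,\mathbf v$. The function $S$ maps $(-1,1)$ diffeomorphically onto an interval containing $[-\frac12,\frac12]$. Thus $h_{kl}=S^{-1}([v_l+f_{k,l}]/L)$ is smooth.

Every polynomial is a sum of polynomials in single linear forms. So there are nonzero linear forms $\ell_1,\dots,\ell_M$ and polynomials $P_{klj}$ such that $\sum_jP_{klj}(\ell_j(\mathbf v))$ is as close as we wish to $h_{kl}$ in $C^1$ on the cube.

Give each oscillator variables $v_l$ with decay rate $1$ and variables $q_{lj}$ with decay rate $1/\theta$. Scale the couplings by $\Lambda$ as in Eq. (5), so that the rescaled Eq. (3) reads

$$\dot v_l=-v_l+L\,(\mathcal G_sS)\Big(\sum_jq_{lj}\Big),\qquad\theta\dot q_{lj}=-q_{lj}+(\mathcal G_{s_j}F_{lj})(\ell_j(\mathbf v)).$$

Here $s=\theta MD/\Lambda^2$, while $s_j=|\ell_j|^2D/\Lambda^2$ does not depend on $\theta$. Choose $\Lambda$ large, and then choose the $F_{lj}$ by the lemma, so that $\mathcal G_{s_j}F_{lj}$ is close to $P_{klj}$ for $D\in I_k$. At $\theta=0$ the critical manifold is a normally attracting graph $\mathbf q=\boldsymbol\Psi(\mathbf v)$, and its reduced vector field is $\delta/2$-close to $\mathbf f_k$.

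For small $\theta$, uniformly over the windows, Fenichel's theorem [29] gives a $C^1$-close locally invariant graph that attracts all orbits remaining near it. Since $|\mathcal G_sS|\le\sup|S|<1$, every orbit enters the cube and stays there, so the graph is positively invariant. In the cube $\dot{\mathbf v}$ is bounded independently of $\theta$. The linear equation for $\mathbf q$ then gives $\mathbf q-\boldsymbol\Psi(\mathbf v)=O(\theta)$ at large times. Every orbit is therefore attracted to the graph, which proves Theorem 2. In particular, hyperbolic attractors with any number of positive Lyapunov exponents can be placed in any window.

To summarize, NICS occurs in the solvable class of Ref. [11] with three variables per oscillator. It can fill prescribed intervals of noise intensity, with nearly perfect correlation between oscillators. It requires no chaotic set in the noiseless system, whose only recurrent motions are a cycle and a saddle. The only computer-assisted ingredient is Tucker's theorem, and Theorem 2 does not use it.

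Several questions remain. The parameter set of Ref. [11], with two linear couplings, is not covered, and the evidence for its chaos is still numerical. The lemma gives no bound on the degrees or coefficients of the couplings, and nothing is asserted in the gaps between windows. In the chaotic windows of Theorem 1, attractors coexisting with the Lorenz attractor are not excluded, so the state reached may depend on how the noise is switched on. Theorem 2 controls all orbits, and it would be useful to know whether three variables suffice for globally attracting chaos.

---

[1] H. Fujisaka and T. Yamada, Prog. Theor. Phys. **69**, 32 (1983).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[3] R. Toral, C. R. Mirasso, E. Hernández-García, and O. Piro, Chaos **11**, 665 (2001).

[4] M. Scheutzow, Stoch. Process. Appl. **20**, 323 (1985).

[5] J. Touboul, G. Hermann, and O. Faugeras, SIAM J. Appl. Dyn. Syst. **11**, 49 (2012).

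[6] M. Shiino and K. Yoshida, Phys. Rev. E **63**, 026210 (2001).

[7] A. Ichiki, H. Ito, and M. Shiino, Physica E **40**, 402 (2007).

[8] S. De Monte, F. d'Ovidio, H. Chaté, and E. Mosekilde, Phys. Rev. Lett. **92**, 254101 (2004).

[9] P. V. Kuptsov, S. P. Kuznetsov, and A. Pikovsky, arXiv:1302.2255.

[10] T. Chihara, Y. Sato, I. Nisoli, and S. Galatolo, arXiv:2102.11715.

[11] K. Okumura and A. Ichiki, arXiv:1909.08805.

[12] B. F. Jones, Jr., Proc. Amer. Math. Soc. **52**, 289 (1975).

[13] A. Enciso, M. Á. García-Ferrero, and D. Peralta-Salas, arXiv:1710.03782.

[14] B. Laroche, P. Martin, and P. Rouchon, Int. J. Robust Nonlinear Control **10**, 629 (2000).

[15] W. Tucker, Found. Comput. Math. **2**, 53 (2002).

[16] C. A. Morales, M. J. Pacifico, and E. R. Pujals, Ann. of Math. **160**, 375 (2004).

[17] V. Araújo, M. J. Pacifico, E. R. Pujals, and M. Viana, Trans. Amer. Math. Soc. **361**, 2431 (2009).

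[18] V. Araújo, arXiv:2006.12157, Sec. 1.2.

[19] I. I. Ovsyannikov and D. V. Turaev, Nonlinearity **30**, 115 (2017).

[20] Yu. A. Kuznetsov, *Elements of Applied Bifurcation Theory*, 3rd ed. (Springer, 2004).

[21] E. A. Barbashin, *Introduction to the Theory of Stability* (Wolters-Noordhoff, 1970).

[22] C. Conley, *Isolated Invariant Sets and the Morse Index* (American Mathematical Society, 1978).

[23] K. Mischaikow, H. Smith, and H. R. Thieme, Trans. Amer. Math. Soc. **347**, 1669 (1995).

[24] I. Ovsyannikov, J. D. M. Rademacher, R. Welter, and B. Lu, "Time averages and periodic attractors at high Rayleigh number for Lorenz-like models," J. Nonlinear Sci. **33** (2023).

[25] V. Araújo and I. Melbourne, arXiv:1604.06924, Sec. 3.

[26] C. McDiarmid, in *Surveys in Combinatorics* (Cambridge University Press, 1989), p. 148.

[27] K. Funahashi and Y. Nakamura, Neural Networks **6**, 801 (1993).

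[28] S. A. Vakulenko, Adv. Differential Equations **5**, 1739 (2000).

[29] N. Fenichel, J. Differential Equations **31**, 53 (1979).
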